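\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title{Local Decoding with Constant Rate, Constant Error Tolerance and Constant Amortized Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If every message symbol of a constant-rate code can be read from $t$ disjoint groups of $r$ code symbols, then $r=\Omega(\log t)$. For the same reason, no locally decodable code has constant rate, constant error tolerance and constant locality. Blocki and Zhang asked whether all three can be constant when many symbols are requested together and the cost is counted per requested symbol.

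This paper shows that they can, provided the requested symbols are consecutive. For every $\eps>0$ we give explicit binary linear codes of rate $1-\eps$ that tolerate a constant fraction of adversarial errors. Any run of at least $k/2^{\Omega(\sqrt{\log k})}$ of the $k$ message bits is decoded with \emph{$O(1/\eps)$ queries per bit}. Earlier constructions needed a secret key, a resource-bounded channel, or a decoder that may abort. The paper also proves a bound for scattered requests: with a linear code or a non-adaptive decoder, serving arbitrary sets of $\kappa$ symbols costs $\Omega(\log(k/\kappa))$ queries per symbol.

For storage, the construction gives codes of rate close to one in which the number of disjoint parallel reads of a block is linear in the number of blocks, while each read costs only a constant times the block size.
\end{abstract}

\section{Introduction}

Popular data must be served to many readers at once. Rawat, Papailiopoulos, Dimakis and Vishwanath~\cite{RPDV} modeled this by \emph{$(r,t)$-availability}: each message symbol should be computable from any one of $t$ disjoint groups of at most $r$ code symbols. They let $t$ grow while keeping the rate near one and the distance near the Singleton bound. Their reads become more expensive as $t$ grows, since their redundancy is about $t/r$.

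Some growth cannot be avoided. The arguments of Katz and Trevisan~\cite{KT} and of Tamo, Barg and Frolov~\cite{TBF} show that constant rate forces $r=\Omega(\log t)$. A locally decodable code must succeed whichever positions are corrupted, so it needs many disjoint groups and is subject to the same bound.

These bounds concern a request for a single symbol. A reader usually wants a long block, and then the natural cost is the number of symbols read per symbol delivered, the \emph{amortized locality}. Blocki and Zhang~\cite{BZ25,BZ26} call a code \emph{ideal} if its rate, error tolerance and amortized locality are all constant, and they ask whether such codes exist against an unrestricted adversary. The question is nontrivial as soon as requests have length $o(k)$, because the decoder can then no longer read the whole codeword.

\noindent{\bf Our Contributions:} We construct ideal codes for interval requests (Theorem~\ref{thm:main}). For every $\eps>0$ and all large $k$, we give an explicit binary linear code of rate at least $1-\eps$ that tolerates a fraction $\delta(\eps)>0$ of errors. It decodes every interval of length at least $k\,2^{-\sqrt{\log k}/7}$ with amortized locality $O(1/\eps)$. The decoder is non-adaptive and runs in polynomial time.

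Two consequences bear on the goals of~\cite{RPDV}. First, for $\kappa$ in this range, any $\Omega(k/\kappa)$ intervals of length $\kappa$, equal or different, can be served from disjoint groups of size $O(\kappa)$ (Corollary~\ref{cor:batch}). Both orders of magnitude are optimal. Second, over an alphabet of constant size, the error tolerance can approach half the Singleton bound (Corollary~\ref{cor:singleton}).

The definition in~\cite{BZ25} also allows arbitrary sets as requests. For that version we give a negative answer (Theorem~\ref{thm:lower}). With a linear code or a non-adaptive decoder, constant rate and error tolerance force amortized locality $\Omega(\log(k/\kappa))$ for requests of size $\kappa$.

Our intervals have length $k^{1-o(1)}$. We do not improve the cost of decoding a single symbol.

{\it Prior work on local and amortized decoding}: At constant rate and error tolerance, the best published locality is $\exp(O(\sqrt{\log k\log\log k}))$~\cite{KMRS}. Cramer, Xing and Yuan~\cite{CXY} amortize the decoding of Reed--Muller codes, but do not reach the ideal regime. Blocki and Zhang obtain ideal codes for intervals under a secret key or a resource bound on the channel~\cite{BZ25}, and unconditionally when the decoder may abort on corrupted words~\cite{BZ26}. Their intervals can be as short as $\mathrm{polylog}(k)$. The case of a standard decoder and an unrestricted channel is left open in both papers.

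Our starting point is the repair of array codes. Zigzag codes~\cite{TWB} rebuild a block from small parts of the other blocks, and the codes of Ye and Barg~\cite{YB} do so when some helper blocks are missing or wrong. Construction~I below is a variant of these. Such codes give no guarantee when \emph{every} block contains errors. Each requested block leads to a different pattern of reads inside a helper, and protecting all patterns separately would destroy the rate. The main new step, Construction~II, stacks many copies of the array code and shifts the pattern in copy $y$ by the value $g(y)$ of a random cubic polynomial. Every pattern then becomes a union of random curves, and one lifted code~\cite{GKS,LN} protects all curves at once.

\section{Amortized Availability and Local Decoding}
\label{sec:def}

A code is an injective map $\cC:\Sigma^k\to\Sigma^n$, and its rate is $k/n$. We write $c=\cC(x)$ and $[n]=\{1,\ldots,n\}$. A set $\Gamma\subseteq[n]$ is a \emph{recovery set} for $S\subseteq[k]$ if $x_S$ is a function of $c_\Gamma$. Entropy and mutual information refer to a uniform message and are taken to base $|\Sigma|$. Elsewhere $\log$ has base $2$.

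\begin{definition}
A set $S\subseteq[k]$ has \emph{$(r,t)$-availability} if it has $t$ pairwise disjoint recovery sets, each of size at most $r|S|$.
\end{definition}

For $|S|=1$ this is the notion of~\cite{RPDV}, except that we count a systematic symbol as one of its own recovery sets.

\begin{example}
Encode $(x_1,x_2,x_3,x_4)$ by appending the four parities $p_{ij}=x_i+x_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. The pair $(x_1,x_2)$ can be read from each of
\[
\{x_1,x_2\},\quad\{p_{13},p_{23},x_3\},\quad\{p_{14},p_{24},x_4\}.
\]
So $\{1,2\}$ has $(3/2,3)$-availability, whereas a single symbol needs $r=2$ for $t=3$. The saving comes from using one helper symbol in two equations.
\end{example}

\begin{definition}[\cite{BZ25}]
An \emph{$(r,\delta)$-decoder} for $S$ is a randomized algorithm that queries at most $r|S|$ positions of a received word. For every $x$ and every word within Hamming distance $\delta n$ of $\cC(x)$, it outputs $x_S$ with probability at least $2/3$. It is \emph{non-adaptive} if its queries do not depend on the answers.
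\end{definition}

The next lemma connects the two definitions.

\begin{lemma}
\label{lem:avoid}
Suppose $S$ has an $(r,\delta)$-decoder, and let $E\subseteq[n]$ with $|E|\le\delta n$.
\begin{enumerate}
\item If $\cC$ is linear, then $S$ has a recovery set of size at most $r|S|$ that is disjoint from $E$.
\item If the decoder is non-adaptive and $|S|\ge6$, then some $\Gamma\subseteq[n]\setminus E$ with $|\Gamma|\le r|S|$ satisfies $I(x_S;c_\Gamma)\ge|S|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x$ uniform and overwrite the positions in $E$ by a fixed symbol. Fix the coins of the decoder so that it succeeds for at least $2/3$ of the messages.

For the first part, consider a leaf of the resulting decision tree, and let $\Gamma$ be the set of positions outside $E$ queried on the way to it. The messages reaching this leaf, if any, form a coset of $\{x:c_\Gamma=0\}$. Unless $\Gamma$ is a recovery set, $x_S$ is uniform on at least two values over this coset, so the output is correct for at most half of it. This cannot happen at every leaf.

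For the second part, let $\Gamma$ be the set of queries outside $E$. Fano's inequality gives $H(x_S\mid c_\Gamma)\le1+|S|/3\le|S|/2$.
\end{proof}

\section{Lower Bound on Amortized Locality for Arbitrary Requests}
\label{sec:bound}

In this section every set of a given size may be requested. Let $\mu_s$ be the law of a random subset of $[n]$ that contains each element independently with probability $s$. For an increasing family $\cA$ of subsets of $[n]$, put $\partial_j\cA=\{Y\in\cA:Y\setminus\{j\}\notin\cA\}$.

We use Talagrand's inequality~\cite[Corollary~1.2]{Tal}, combined with Russo's formula, in the following form. There is an absolute constant $c_0>0$ such that, if $0<s<1$ and $\mu_s(\partial_j\cA)\le\tau$ for all $j$, then
\begin{equation}
\label{eq:tal}
\frac{d}{ds}\mu_s(\cA)\ge c_0\,\mu_s(\cA)\bigl(1-\mu_s(\cA)\bigr)\ln\frac1\tau .
\end{equation}
The next lemma is in the spirit of Dinur and Friedgut~\cite{DF}. Write $\cA^E=\{Y:Y\setminus E\in\cA\}$.

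\begin{lemma}
\label{lem:threshold}
Let $0<p\le1/4$ and $0<\tau<1$. If $\cA$ is increasing and $\mu_{2p}(\cA)\le1/2$, then some set $E$ with $|E|\le1/\tau$ satisfies $\mu_p(\cA^E)\le\tau^{c_0p/2}$.
\end{lemma}

\begin{proof}
Start with $E=\emptyset$ and lower $s$ continuously from $2p$ to $p$. Whenever some $j$ has $\mu_s(\partial_j\cA^E)\ge\tau$, add it to $E$. The quantity $\phi=\mu_s(\cA^E)$ never increases, and each addition lowers it by $\mu_s(\partial_j\cA^E)\ge\tau$. So there are at most $1/\tau$ additions. If $\phi$ reaches $0$ we are done. Otherwise \eqref{eq:tal} gives $\frac{d}{ds}\ln\phi\ge\frac{c_0}{2}\ln\frac1\tau$ between additions, and the claim follows by integration.
\end{proof}

\begin{theorem}
\label{thm:lower}
For every $R\in(0,1]$ there is $c_R>0$ such that the following holds for every code of rate at least $R$, over any alphabet, and every integer $\kappa\ge1$.
\begin{enumerate}
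\item If $t\le k/\kappa$ and every set of size $\kappa$ has $(r,t)$-availability, then $r\ge c_R\log t$.
\item Suppose every set of size at least $\kappa$ has an $(r,\delta)$-decoder, where $0<\delta\le1$. If the code is linear or the decoders are non-adaptive, then $r\ge c_R\log\frac{\delta k}{6\kappa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We deduce $r\ge c_R\log t$ from the following hypothesis, in which $1\le t\le k/\kappa$ is real.

$(*)$ For all $S\subseteq[k]$ and $E\subseteq[n]$ with $|S|=\kappa$ and $|E|\le t\kappa/4$, there is $\Gamma\subseteq[n]\setminus E$ with $|\Gamma|\le r\kappa$ and $I(x_S;c_\Gamma)\ge\kappa/2$.

In part 1, one of the $t$ recovery sets meets $E$ in at most $\kappa/4$ positions, and removing these gives $(*)$. In part 2, Lemma~\ref{lem:avoid} gives $(*)$ for sets of size $6\kappa$ with $t=\delta k/(6\kappa)$; if this is less than $1$ there is nothing to prove. Since $(*)$ implies $r\ge1/2$, we may assume that $t$ is large in terms of $R$. We may also assume $r\le\log t$.

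For $Y\subseteq[n]$ let
\[
f_i(Y)=I(x_i;c_Y\mid x_1,\ldots,x_{i-1})\in[0,1].
\]
Each $f_i$ is increasing, and $\sum_if_i(Y)=H(c_Y)\le|Y|$. Moreover,
\begin{align}
\sum_{i\in[k]}\bigl(f_i(Y\cup\Gamma)-f_i(Y)\bigr)&=H(c_\Gamma\mid c_Y)\le|\Gamma|,\label{eq:lip}\\
\sum_{i\in S}f_i(Y)&\ge I(x_S;c_Y).\label{eq:chain}
\end{align}
Inequality \eqref{eq:chain} follows from the chain rule and the independence of the $x_i$.

\textit{Step 1: hiding a set of message symbols.} Put $\cA_i=\{Y:f_i(Y)\ge1/8\}$ and $p=R/64$. Markov's inequality gives $\sum_i\mu_{2p}(\cA_i)\le16pn\le k/4$. Hence at least $k/2$ indices satisfy $\mu_{2p}(\cA_i)\le1/2$. Let $U$ be a set of $\lceil t^{1/3}\rceil\kappa$ such indices. For each $i\in U$, apply Lemma~\ref{lem:threshold} with $\tau=t^{-1/3}$, and let $E$ be the union of the resulting sets. Then $|E|\le2t^{2/3}\kappa\le t\kappa/4$.

From now on, $Y$ contains each element of $[n]\setminus E$ independently with probability $p$. For $i\in U$ we have $\Pr[Y\in\cA_i]\le\zeta$, where $\zeta=t^{-c_0p/6}$. So, with probability at least $1/2$,
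\begin{equation}
\label{eq:few}
|\{i\in U:Y\in\cA_i\}|\le2\zeta|U| .
\end{equation}

\textit{Step 2: planting a request.} For $Z\subseteq[n]$ let $G(Z)=\{i\in U:f_i(Z)\ge1/4\}$, and put $\gamma=2\zeta+8rt^{-1/3}$. For $S\subseteq U$ of size $\kappa$, say that $Z$ \emph{points to} $S$ if
\[
|G(Z)|\le\gamma|U|\quad\text{and}\quad|G(Z)\cap S|\ge\kappa/3 .
\]
Fix $S$ and take $\Gamma$ from $(*)$. By \eqref{eq:chain}, $\sum_{i\in S}f_i(Y\cup\Gamma)\ge\kappa/2$, so $Z=Y\cup\Gamma$ always meets the second condition. By \eqref{eq:lip}, at most $8r\kappa$ indices $i\in G(Z)$ have $Y\notin\cA_i$. So $Z$ meets the first condition whenever \eqref{eq:few} holds. The law of $Y\cup\Gamma$ is that of $Y$ conditioned on $\Gamma\subseteq Y$. Therefore
\[
\Pr[Y\text{ points to }S]\ge p^{r\kappa}/2\quad\text{for every }S.
\]
On the other hand, any fixed set points to a uniformly random $S$ with probability at most $2^\kappa\gamma^{\kappa/3}$. Averaging gives $p^r\le4\gamma^{1/3}$. Since $r\le\log t$, we have $\gamma\le t^{-c}$ for some $c=c(R)>0$, and the theorem follows.
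\end{proof}

\section{Achievability Results for Interval Requests}
\label{sec:achieve}

Sec.~\ref{sec:design} and Sec.~\ref{sec:lift} supply two ingredients. Construction~I, in Sec.~\ref{sec:I}, handles missing blocks. Construction~II, in Sec.~\ref{sec:II}, handles errors anywhere. Sec.~\ref{sec:binary} chooses the parameters and derives the main theorem.

Throughout, $\eta\le1/16$ is a fixed power of two, and $q$ is a power of two that is large in terms of $\eta$. Set
\begin{gather*}
d=\lfloor q/\log q\rfloor,\qquad K=q^d,\qquad 2^{h+1}=\eta K,\\
m=hq,\qquad N=2^m .
\end{gather*}
Then $2^q/q<K\le2^q$ and $q/2\le h\le q$. There will be $K$ blocks. Code symbols lie in $\F=\F_{2^\ell}$, where $\ell\ge2^{7q^2}$ is a multiple of $m$, so that $\F_N\subseteq\F$. Fix $\omega\in\F$ of degree $\ell$ over $\F_2$.

\subsection{Background on polynomial designs}
\label{sec:design}

We index blocks by the set $\cK$ of the $K$ polynomials over $\F_q$ of degree less than $d$. Fix distinct $\beta_1,\ldots,\beta_h\in\F_q$, and for $a,b\in\cK$ put
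\[
J_{ab}=\{j\in[h]:a(\beta_j)=b(\beta_j)\}.
\]
These are the intersections in the Nisan--Wigderson design~\cite{NW}. We need an average bound of the kind used for weak designs~\cite{RRV,HR}.

\begin{lemma}
\label{lem:design}
For every $a\in\cK$ and $\lambda\ge1$, we have $\sum_{b\ne a}\lambda^{|J_{ab}|}\le e^{\lambda-1}K$.
\end{lemma}

\begin{proof}
Expand $\lambda^{|J_{ab}|}=\sum_{J\subseteq J_{ab}}(\lambda-1)^{|J|}$. For a given $J$, at most $Kq^{-|J|}$ polynomials $b\neq a$ have $J\subseteq J_{ab}$; there are none if $|J|\ge d$. So the sum is at most $K(1+(\lambda-1)/q)^h$.
\end{proof}

\subsection{Lifted codes}
\label{sec:lift}

The following is a special case of the weighted lifted codes of Lavauzelle and Nardi~\cite{LN}, which extend those of Guo, Kopparty and Sudan~\cite{GKS}. We include the short proof.

\begin{lemma}
\label{lem:lift}
There is a power of two $\delta_0=\delta_0(\eta)>0$ with the following property. For all large $m$, there is an explicit $\F$-linear space $\cL$ of functions $\F_N^2\to\F$, of dimension at least $(1-\eta)N^2$, such that for every $W\in\cL$ and every $g\in\F_N[y]$ of degree at most $3$, the function $y\mapsto W(g(y),y)$ is a polynomial of degree less than $(1-\delta_0)N$.
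\end{lemma}

\begin{proof}
Choose an integer $c$ with $(63/64)^c\le\eta$, and put $\delta_0=2^{-3c}$. Split the top $3c$ of the binary positions $0,\ldots,m-1$ into $c$ consecutive triples. Let $\cL$ be spanned by the monomials $z^iy^j$, $0\le i,j<N$, for which the digits of both $i$ and $j$ vanish on one of these triples. These monomials are independent as functions, and there are at least $(1-\eta)N^2$ of them.

Take such a monomial, with triple $\{s-2,s-1,s\}$. In characteristic $2$, every exponent in $g(y)^iy^j$ has the form $e=\sum_{p<m}e_p2^p$, where $0\le e_p\le4$ and $e_p=0$ on the triple. Suppose $e>0$. As a function, $y^e=y^{\bar e}$, where $1\le\bar e\le N-1$ and $\bar e\equiv e\pmod{N-1}$. Multiplication by $2^{m-1-s}$ modulo $N-1$ rotates the digits of $\bar e$ and moves position $s$ to the top. The result is congruent to
\[
\sum_pe_p2^{(p+m-1-s)\bmod m}.
\]
This sum is positive and at most $4(2^{m-3}-1)<2^{m-1}$. It therefore equals the rotated number, whose top digit must be zero. So digit $s$ of $\bar e$ is zero, and $\bar e\le N-1-2^s<(1-\delta_0)N$.
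\end{proof}

Consequently, Reed--Solomon decoding corrects up to $\delta_0N/2$ errors on each such curve.

\subsection{Construction of codes that tolerate missing blocks}
\label{sec:I}

Identify the additive group of $\F_N$ with $\F_2^{[h]\times\F_q}$. For $a\in\cK$ define $\pi_a:\F_N\to\F_2^h$ by
\[
\pi_a(z)=\bigl(z_{(j,a(\beta_j))}\bigr)_{j\in[h]} .
\]
For $u\in\F_2^h$, let $\sigma_a(u)\in\F_N$ have entry $u_j$ at $(j,a(\beta_j))$ for each $j$, and zeros elsewhere. Then $\pi_a(\sigma_b(u))$ agrees with $u$ on $J_{ab}$ and is zero outside $J_{ab}$.

We also need exponents with no short additive relations. Number the pairs $(u,a)$ by $\nu=1,\ldots,2^hK$. Take a prime $P$ with $2^hK<P\le2^{h+1}K$, and put
\[
\psi(u,a)=\sum_{j=1}^{2h}(\nu^j\bmod P)\,(2hP)^{j-1}.
\]
Since $2hP\le2^{3q}$, we have $\psi(u,a)<2^{6q^2}$. These exponents have the following property.

$(\dagger)$ Two distinct sets of $L\le2h$ pairs each have different $\psi$-sums.

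Indeed, such sums involve no carries in base $2hP$. Equal sums would thus give equal first $L$ power sums modulo $P$. As $P>2h$, Newton's identities would force the sets to coincide.

\subsubsection{Construction I}
Fix distinct elements $\theta_b\in\F$, $b\in\cK$. The code $\cC_{\rm I}$ consists of the tuples $(w_b)_{b\in\cK}$ of functions $w_b:\F_N\to\F$ with
\begin{equation}
\label{eq:check}
\sum_{b\in\cK}\theta_b^{\,i}\,\omega^{\psi(u,b)}\,w_b\bigl(z+\sigma_b(u)\bigr)=0
\end{equation}
for all $z\in\F_N$, $u\in\F_2^h$ and $i\in\{0,1\}$. There are $\eta KN$ equations. The code is invariant under translating all the $w_b$ by a common element of $\F_N$.

To recover block $a$, we read each block $b\ne a$ on the set
\[
D_{ab}=\{z:\pi_a(z)\text{ is zero outside }J_{ab}\}.
\]
This set contains $0$ and has size $2^{|J_{ab}|-h}N$. By Lemma~\ref{lem:design},
\begin{equation}
\label{eq:cost}
\sum_{b\ne a}|D_{ab}|\le eK2^{-h}N=2eN/\eta .
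\end{equation}

\begin{lemma}
\label{lem:repair}
Let $a\in\cK$ and $A\subseteq\cK\setminus\{a\}$ with $|A|\le\eta^2K/512$. In a codeword of $\cC_{\rm I}$, the block $w_a$ is determined by the restrictions $w_b|_{D_{ab}}$ for $b\notin A\cup\{a\}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and Lemma~\ref{lem:design} with $\lambda=4$,
\begin{equation}
\label{eq:load}
\sum_{b\in A}2^{|J_{ab}|}\le\sqrt{e^3K|A|}\le\eta K/4=2^{h-1}.
\end{equation}

\textit{Step 1: a matrix of full rank.} Let $T$ be an indeterminate. Define a matrix $M(T)$ with rows $u\in\F_2^h$ and columns $(b,v)$, where $b\in A$ and $v\in\F_2^{J_{ab}}$. The entry is $T^{\psi(u,b)}$ if $u|_{J_{ab}}=v$, and $0$ otherwise. We claim that the columns of $M(\omega)$ are independent.

Suppose first that $M(T)\xi=0$ for a nonzero vector $\xi$ over $\F_2[T]$. Call a column active if its coordinate in $\xi$ is nonzero. Call a row active if it has a nonzero entry in an active column. Give each nonzero entry in a column $(b,v)$ the weight $2^{|J_{ab}|-h}$. Every column then has weight $1$, and by \eqref{eq:load} every row has weight at most $1/2$. So there are at least twice as many active rows as active columns.

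In the equation of an active row $u$, the largest degree occurs at least twice. Thus there are active columns $(b,v)$ and $(b',v')$ with $b\ne b'$ and
\begin{equation}
\label{eq:tie}
\psi(u,b)+\deg\xi_{b,v}=\psi(u,b')+\deg\xi_{b',v'} .
\end{equation}
Join one such pair by an edge labeled $u$. We obtain a loopless multigraph on at most $2^{h-1}$ vertices, with at least twice as many edges as vertices. Repeatedly deleting vertices of degree at most $2$ leaves a nonempty subgraph of minimum degree at least $3$. Each of its vertices starts more than $2^{h-1}$ non-backtracking walks of length $h$. Two of these end at the same vertex, so there is a cycle of length $L\le2h$.

Sum \eqref{eq:tie} around this cycle. The degrees cancel, leaving two disjoint sets of $L$ pairs with equal $\psi$-sums. This contradicts $(\dagger)$. Hence $M(T)$ has a nonzero maximal minor. Its degree is less than $2^h2^{6q^2}\le\ell$, so it does not vanish at $\omega$. The claim follows.

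\textit{Step 2: eliminating the missing blocks.} By linearity, it suffices to show that $w_a=0$ whenever all the given restrictions vanish. Let $X=\ker\pi_a$. For $z\in X$ and $b\ne a$, we have $z+\sigma_b(u)\in D_{ab}$. Subtracting $\theta_a$ times equation \eqref{eq:check} with $i=0$ from the one with $i=1$ gives
\begin{equation}
\label{eq:reduced}
\sum_{b\in A}(\theta_b-\theta_a)\,\omega^{\psi(u,b)}\,w_b\bigl(z+\sigma_b(u)\bigr)=0
\end{equation}
for all $z\in X$ and $u\in\F_2^h$.

Regard \eqref{eq:reduced} as a linear system in the unknowns $(w_b|_{D_{ab}})_{b\in A}$. The $2$-group $X$ acts on its solution space by translation. If that space were nonzero, it would have even cardinality, and so would contain a nonzero fixed point. In a fixed point, $w_b(z)$ depends only on $\pi_a(z)$. After scaling by the nonzero factors $\theta_b-\theta_a$, it would give a nonzero kernel vector of $M(\omega)$, which Step~1 excludes.

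Thus $w_b$ vanishes on $D_{ab}$ for every $b\ne a$. Equation \eqref{eq:check} with $i=0$ now gives $w_a(z+\sigma_a(u))=0$ for all $z\in X$ and all $u$. These points cover $\F_N$.
\end{proof}

\subsection{Construction of codes that tolerate arbitrary errors}
\label{sec:II}

\subsubsection{Construction II}
The code $\cC_{\rm II}$ consists of the tuples $(W_b)_{b\in\cK}$ of functions $W_b:\F_N^2\to\F$ that satisfy three conditions.
\begin{itemize}
\item For each $y\in\F_N$, the layer $(W_b(\cdot,y))_{b\in\cK}$ lies in $\cC_{\rm I}$.
\item Each block $W_b$ lies in the space $\cL$ of Lemma~\ref{lem:lift}.
\item For each point $(z,y)$, the vector $(W_b(z,y))_{b\in\cK}$ lies in a fixed Reed--Solomon code of length $K$ and dimension $(1-\eta)K$.
\end{itemize}

\begin{theorem}
\label{thm:blocks}
The code $\cC_{\rm II}$ has length $KN^2$ and dimension at least $(1-3\eta)KN^2$ over $\F$. It has a non-adaptive polynomial-time decoder that reads at most $6N^2/\eta$ symbols per requested block. If the fraction of wrong symbols is at most $\delta_1=\eta^2\delta_0/2^{13}$, then the decoder returns all requested blocks correctly with probability at least
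\[
1-\frac{2^{16}(K+1)}{\delta_0^4N}.
\]
\end{theorem}

\begin{proof}
Each of the three conditions has codimension at most $\eta KN^2$, which gives the dimension.

The decoder chooses one uniformly random $g\in\F_N[y]$ of degree at most $3$. For $z\in\F_N$ let
\[
L_z=\{(z+g(y),y):y\in\F_N\}.
\]
To recover block $a$, it reads $L_0$ in block $a$, and it reads the curves $L_z$, $z\in D_{ab}$, in each block $b\ne a$. In particular, it reads $L_0$ in every block. By \eqref{eq:cost}, the number of symbols read is at most $N+2eN^2/\eta\le6N^2/\eta$.

Let $E_b\subseteq\F_N^2$ be the set of errors in block $b$, and let $\rho_b$ be its density. Let $B$ be the set of points at which more than $\eta K/2$ blocks are wrong. Its density is at most $2\delta_1/\eta\le\delta_0/16$.

Fix $z$ and a set $V\subseteq\F_N^2$ of density $\rho$. The values $g(y)$ are uniform and $4$-wise independent. So $|L_z\cap V|$ is a sum of $N$ indicator variables that are $4$-wise independent. Its mean is $\rho N$, and its fourth central moment is at most $N/4+3N^2/16\le N^2$. By Markov's inequality,
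\begin{equation}
\label{eq:sample}
\bigl||L_z\cap V|-\rho N\bigr|\le\delta_0N/16
\end{equation}
fails with probability at most $2^{16}/(\delta_0^4N^2)$. Take a union bound over the $N$ values of $z$ and the $K+1$ sets $E_b$ and $B$. With the probability stated in the theorem, \eqref{eq:sample} holds for all of them. We show that every block is then decoded correctly.

\textit{Step 1: discarding heavily corrupted blocks.} At each point of $L_0$, decode the Reed--Solomon code across the blocks, leaving the symbols unchanged if decoding fails. Mark block $b$ if its symbol is changed at more than $\delta_0N/4$ points.

At a point outside $B$, the symbols changed are exactly the wrong ones. By \eqref{eq:sample}, $|L_0\cap B|\le\delta_0N/8$. So the fraction of points of $L_0$ at which block $b$ is changed differs from $\rho_b$ by at most $3\delta_0/16$. It follows that marked blocks have $\rho_b>\delta_0/16$, and unmarked blocks have $\rho_b\le7\delta_0/16$. In particular, at most $16\delta_1K/\delta_0=\eta^2K/512$ blocks are marked.

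\textit{Step 2: correcting the curves.} By \eqref{eq:sample}, every curve $L_z$ in an unmarked block has at most $\delta_0N/2$ errors. By Lemma~\ref{lem:lift}, the decoder can correct all such curves that it has read.

\textit{Step 3: solving the layers.} Fix $y$ and set $w_b(z)=W_b(z+g(y),y)$. By translation invariance, $(w_b)\in\cC_{\rm I}$. After Step~2, the decoder knows $w_b|_{D_{ab}}$ for every unmarked $b\ne a$. By Lemma~\ref{lem:repair}, these values determine $w_a$, which can be found by Gaussian elimination. Doing this for each $y$ gives $W_a$.
\end{proof}

\subsection{Binary codes, parallel reads and distance}
\label{sec:binary}

\begin{theorem}
\label{thm:main}
For every $\eps\in(0,1)$ there are $\delta>0$ and $r=O(1/\eps)$ such that the following holds for all sufficiently large $k$. There is a linear code $\F_2^k\to\F_2^n$ of rate at least $1-\eps$ in which every interval $S\subseteq[k]$ with
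\[
|S|\ge k\,2^{-\sqrt{\log k}/7}
\]
has a non-adaptive $(r,\delta)$-decoder. The failure probability is $k^{-\Omega(1)}$. The code can be constructed deterministically in time $\mathrm{poly}(k)$, and encoding and decoding take time $\mathrm{poly}(k)$.
\end{theorem}

\begin{proof}
Let $\eta$ be the power of two in $(\eps/32,\eps/16]$. Let $q$ be the largest power of two with $2^{10q^2}\le k$, so that $q>\sqrt{(\log k)/40}$. Let $\ell$ be the least multiple of $m$ with $(1-6\eta)KN^2\ell\ge k$. Since $KN^2\le2^{3q^2}$, we have $\ell\ge2^{7q^2}$, as required. For large $k$, the minimality of $\ell$ gives $k\ge(1-7\eta)KN^2\ell$. The number of bits in a block therefore satisfies
\[
\kappa_0:=N^2\ell\le2k/K\le2qk2^{-q}\le k\,2^{-\sqrt{\log k}/7}.
\]

Choose an information set of $\cC_{\rm II}$. As in~\cite{BZ26}, whenever a block contains fewer than $N^2/2$ information symbols, fix those symbols to zero. Such a block has more non-information symbols than information symbols, so at most $3\eta KN^2$ symbols are lost. The remaining information symbols hold at least $k$ bits. Write the message into them block by block, and pad with zeros. An interval $S$ with $|S|\ge\kappa_0$ then meets at most $2+2|S|/\kappa_0\le4|S|/\kappa_0$ blocks.

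Finally, encode each symbol of $\F$ with a binary linear code of rate at least $1-\eta$ that corrects a fraction $\delta_2(\eta)>0$ of errors in polynomial time. Concatenated codes~\cite{For} have these properties. The overall rate is at least $1-8\eta\ge1-\eps$.

Put $\delta=\delta_1\delta_2$. If at most a $\delta$ fraction of the bits is wrong, then inner decoding is wrong for at most a $\delta_1$ fraction of the symbols. Apply Theorem~\ref{thm:blocks} to the blocks that meet $S$. The number of bits read is at most
\[
\frac{4|S|}{\kappa_0}\cdot\frac{6N^2}{\eta}\cdot\frac{\ell}{1-\eta}\le\frac{26}{\eta}\,|S| .
\]
The failure probability is $O_\eps(K/N)$, and $K/N\le2^{q-q^2/2}=k^{-\Omega(1)}$. The field $\F$ can be built deterministically in time $\mathrm{poly}(\ell)$~\cite{Sho}. The rest of the construction is linear algebra on matrices of size $\mathrm{poly}(k)$.
\end{proof}

For arbitrary sets of the same size, Theorem~\ref{thm:lower} requires $r=\Omega(\sqrt{\log k})$.

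Rawat \emph{et al.}~\cite{RPDV} also ask how many reads of possibly different data can be served at once, as in batch codes~\cite{IKOS}. For long requests we obtain the best possible order.

\begin{corollary}
\label{cor:batch}
Take the code of Theorem~\ref{thm:main}, and let $\kappa\ge k\,2^{-\sqrt{\log k}/7}$ and $t=\lfloor\delta n/(r\kappa)\rfloor$. Any $t$ intervals of length $\kappa$, with repetitions allowed, have pairwise disjoint recovery sets of size at most $r\kappa$. In particular, each such interval has $(r,t)$-availability.
\end{corollary}

\begin{proof}
Choose the sets one at a time by Lemma~\ref{lem:avoid}, taking for $E$ the union of those already chosen.
\end{proof}

No code can serve more than $n/\kappa$ such requests, since each recovery set has at least $\kappa$ elements. By the corollary, availability $t$ at rate $1-\eps$ and amortized locality $O(1/\eps)$ is reached with $k=2^{O(\log^2t)}$, for fixed $\eps$ and growing $t$.

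\begin{corollary}
\label{cor:singleton}
Let $R\in(0,1)$ and $0<\eps<1-R$. There are a finite alphabet $\Sigma$ and a constant $r$ such that, for all large $k$, there is an explicit encoding $\{0,1\}^k\to\Sigma^n$ with $k\ge Rn\log|\Sigma|$ and the following property. Every interval $S$ as in Theorem~\ref{thm:main} can be decoded from a fraction $(1-R-\eps)/2$ of errors with at most $r|S|$ queries.
\end{corollary}

\begin{proof}
This follows by the distance amplification of~\cite{AEL}; the details are in the Appendix.
\end{proof}

The relative distance of these codes is at least $1-R-\eps-o(1)$, which approaches the Singleton bound.

\section{Conclusions and Open Problems}

Constant rate, constant error tolerance and constant amortized locality can hold together for intervals of sublinear length. For linear codes or non-adaptive decoders, they cannot hold together for arbitrary sets of sublinear size.

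The main remaining question is how short the intervals can be. We do not know whether length $k^{0.99}$ is possible. An ideal code for intervals of length $\kappa$ is an ordinary locally decodable code with $O(\kappa)$ queries. Reaching $\kappa=\mathrm{polylog}(k)$ would therefore solve the long-standing problem of polylogarithmic locality at constant rate.

Theorem~\ref{thm:lower} leaves open the case of a non-linear code with an adaptive decoder. Also, the constants in Theorem~\ref{thm:main} are far from practical. The error tolerance is limited mainly by $\delta_0$, and the symbols are large because of the explicit coefficients in Construction~I. Smaller versions of both components would be needed for use in a storage system.

\appendices
\section{Proof of Corollary~\ref{cor:singleton}}

We apply the transformation of Alon, Edmonds and Luby~\cite{AEL}, as was done for ordinary local decoding in~\cite{KMRS}. Take the binary code of Theorem~\ref{thm:main} with rate at least $1-\eps/8$, and let $\delta$ be its error tolerance. Fix a power of two $D\ge128/(\eps^2\delta)$. The Reed--Solomon code over $\F_D$ of length $D$ and dimension $\lceil(R+\eps/4)D\rceil$ corrects up to $(1-R-\eps/2)D/2$ errors.

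Cut the binary codeword into $n$ messages for this Reed--Solomon code, padding the last one. Take a $D$-regular bipartite multigraph with $n$ vertices on each side and second singular value at most $2\sqrt D$. Such a graph can be constructed in polynomial time~\cite{Coh}. Write the $i$-th Reed--Solomon codeword on the edges at the $i$-th left vertex. The $j$-th symbol of the new code is the tuple of labels at the $j$-th right vertex, so $\Sigma=\F_D^D$. The rate is at least $(R+\eps/4)(1-\eps/8)-o(1)\ge R$.

Suppose that at most a fraction $(1-R-\eps)/2$ of the new symbols is corrupted. For a random left vertex, the fraction of its edges that lead to corrupted symbols has mean at most $(1-R-\eps)/2$. By the singular value bound, its variance is at most $4/D$. Chebyshev's inequality shows that at most a fraction $64/(D\eps^2)\le\delta/2$ of the Reed--Solomon words is decoded wrongly. For large $k$, these decodings therefore define a binary word with at most a $\delta$ fraction of errors. Each of its bits can be computed with $D$ queries, and we run the decoder of Theorem~\ref{thm:main} on it. \hfill$\square$

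\end{document}
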